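# A short proof of the Marty–Sølna theorem on waves in long-range random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marty and Sølna proved, using rough paths, that a pulse crossing a randomly layered medium with long-range correlations keeps its shape and acquires a random time shift. We give an elementary proof based on the scalar Riccati equation, the Cauchy–Schwarz inequality and Plancherel's theorem. It needs only a second-moment bound on the increments of the travel time, and it gives an explicit error estimate. We deduce both their general theorem and their limit theorem for non-Gaussian multifractional media.

## 1. Introduction

### The model

We use the setting of [12, Section 2]. Let $\eta=\varepsilon^\tau$ with $\tau>0$. A pulse $f(t/\eta)$ enters a slab $[0,Z]$ with density $1$ and compressibility $1+\eta\nu^\varepsilon(z)$. At frequency $\omega$, the right- and left-going amplitudes solve

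$$
\hat a'=\frac{i\omega}{2}\nu^\varepsilon\big(\hat a-e^{-2i\omega z/\eta}\hat b\big),\qquad
\hat b'=\frac{i\omega}{2}\nu^\varepsilon\big(e^{2i\omega z/\eta}\hat a-\hat b\big),
\tag{1}
$$

with $\hat a(0)=\hat f(\omega)$ and $\hat b(Z)=0$. The transmission coefficient is defined by $\hat a(Z)=T^\varepsilon_\omega\hat a(0)$. The transmitted pulse is

$$
a^\varepsilon(Z,s)=\frac1{2\pi}\int_{\mathbb R}e^{-i\omega s}\,T^\varepsilon_\omega\,\hat f(\omega)\,d\omega .
\tag{2}
$$

Put $v^\varepsilon(z)=\int_0^z\nu^\varepsilon$.

We adopt the conventions, implicit in [12], that give (1) and (2) their meaning. The process $\nu^\varepsilon$ is real and jointly measurable, its paths are integrable, and $\hat f\in L^1(\mathbb R)$. Pulses then lie in $C_0(\mathbb R)$, which carries the uniform norm. Throughout, $I$ denotes a subinterval of $[0,Z]$, and $\|X\|_2=(\mathbb E|X|^2)^{1/2}$.

### Previous results

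For mixing media, Clouet and Fouque [1] proved that the pulse is randomly shifted and convolved with a Gaussian kernel. Marty and Sølna showed that there is no spreading for long-range media in the scaling below. They treated a model close to Gaussian in [11] and the general case in [12].

**Theorem A** ([12, Theorem 3.1]). *Let $\nu^\varepsilon$ be centered second-order processes, with covariance $c_\varepsilon(x,y)=\mathbb E[\nu^\varepsilon(x)\nu^\varepsilon(y)]$. Assume the following for some $\lambda>0$.*

- **(A1)** *The finite-dimensional distributions of $v^\varepsilon$ converge to those of a process $V$ with finite second moments.*
- **(A2)** *There are continuous symmetric functions $\gamma:[0,Z]^2\to[\gamma_-,\gamma_+]\subset(0,1)$ and $R:[0,Z]^2\to(0,\infty)$ with this property. For each $\delta>0$ there is $z_\delta>0$ such that, whenever $|x-y|>\varepsilon^\lambda z_\delta$,*
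$$\big|c_\varepsilon(x,y)-R(x,y)|x-y|^{-\gamma(x,y)}\big|\le\delta R(x,y)|x-y|^{-\gamma(x,y)}.$$
- **(A3)** *For each $\rho>0$ there are $C_\rho>0$ and $\gamma_\rho\in(0,1)$ such that $|c_\varepsilon(x,y)|\le C_\rho|x-y|^{-\gamma_\rho}$ whenever $|x-y|<\varepsilon^\lambda\rho$.*

*Then, as $\varepsilon\to0$, $a^\varepsilon(Z,\cdot)$ converges in law to $f(\cdot-V(Z)/2)$ in the uniform topology.*

The principal application, [12, Theorem 6.1], gives a non-Gaussian and multifractional time shift. We state and prove it in Section 4 as Theorem B.

The proof in [12] follows the rough path method of [10, 11]. It identifies the limit of a three-dimensional driving signal and proves tightness, first in the uniform topology and then in $p$-variation. It applies Lyons's continuity theorem to the matrix propagator at several frequencies. Finally, it computes all moments of the pulse and invokes a further tightness argument from [1].

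I know of no other proof of Theorem A. Related work treats waveguides by a moment method [8], or a different scaling in which the pulse does deform [6, 7]. The introduction of [7] compares these approaches.

### What is new

We compare the pulse directly with $f(\cdot-v^\varepsilon(Z)/2)$, under a single hypothesis.

**Theorem 1.** *Suppose there are $M<\infty$ and $H\in(\frac12,1]$ such that*

$$
\Big\|\int_I\nu^\varepsilon\Big\|_2\le M|I|^H\qquad\text{for all }I\text{ and }\varepsilon.
\tag{H}
$$

*Then, for every $W>0$ and with $C_H$ depending only on $H$,*

$$
\frac1{2W}\int_{-W}^{W}\mathbb E\big|T^\varepsilon_\omega-e^{i\omega v^\varepsilon(Z)/2}\big|\,d\omega
\le C_H\,(WM)^2Z^{H+1/2}\Big(\frac\eta W\Big)^{H-1/2}.
\tag{3}
$$

*Consequently,*

$$
\mathbb E\sup_{s\in\mathbb R}\big|a^\varepsilon(Z,s)-f\big(s-\tfrac12v^\varepsilon(Z)\big)\big|\longrightarrow0\qquad(\varepsilon\to0).
\tag{4}
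$$

*In particular, if $v^\varepsilon(Z)\to Y$ in law, then $a^\varepsilon(Z,\cdot)\to f(\cdot-Y/2)$ in law in $C_0(\mathbb R)$.*

Assumptions (A2) and (A3) imply (H) by integration, so Theorem 1 contains Theorem A. The proof uses no rough paths, continuity theorem, tightness criterion or method of moments. Two observations replace them.

1. The reflection coefficient is bounded by $1$. Hence its mean-square Hölder seminorm $N$ satisfies an inequality $N^2\le CN$, with no smallness assumption or localization.
2. The pulse is an integral over frequencies, so we may average over $\omega$. Plancherel's theorem then controls the oscillatory terms, without any asymptotics of the covariance.

The individual tools are classical. The Riccati equation and flux conservation are standard [4]. Lemma 2 is a moment form of Young's inequality [13], proved by the dyadic argument familiar from the sewing lemma [3]. Step 2 uses the device of Gallagher's lemma [5]. Centering the pulse at its random travel time also appears in [6, 7]. All the estimates we need are proved below.

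## 2. Proof of Theorem 1

For a complex process $\xi$ with integrable paths, set

$$
[\xi]_\alpha=\sup_I|I|^{-\alpha}\Big\|\int_I\xi\Big\|_2 .
$$

Thus $[g']_\alpha$ is the mean-square Hölder seminorm of $g$. For $p>1$, write $\kappa_p=1/(2^p-2)$.

**Lemma 2.** *Let $0\le s<t\le Z$, and let $g$ have absolutely continuous paths with $g(t)=0$. If $\alpha+\beta>1$ and both seminorms below are finite, then*

$$
\mathbb E\Big|\int_s^t\xi g\Big|\le\kappa_{\alpha+\beta}\,[\xi]_\alpha\,[g']_\beta\,(t-s)^{\alpha+\beta}.
$$

*Proof.* Let $I$ run over the dyadic subintervals of $[s,t]$, with left and right halves $I^-$ and $I^+$. The squares $I^-\times I^+$ partition the triangle $\{s<x<y<t\}$ up to a null set. Since $\xi(x)g'(y)$ is pathwise integrable,

$$
-\int_s^t\xi g=\iint_{s<x<y<t}\xi(x)g'(y)\,dx\,dy=\sum_I\int_{I^-}\xi\int_{I^+}g'.
$$

By Cauchy–Schwarz, the expected modulus is at most

$$
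[\xi]_\alpha[g']_\beta\sum_{n\ge0}2^n\big(2^{-n-1}(t-s)\big)^{\alpha+\beta}.
$$

Summing the geometric series gives the claim. ∎

In Steps 1–4 we fix $\varepsilon$ and omit it from the notation.

### Step 1. An exact formula for the transmission coefficient

Put

$$
\theta=\frac{2\omega}\eta,\qquad \xi_0(z)=\frac{i\omega}2\nu(z),\qquad \xi_\pm(z)=e^{\pm i\theta z}\xi_0(z).
$$

Let $(A,B)$ solve (1) with terminal value $(1,0)$ at $z=Z$, so that

$$
A'=\xi_0A-\xi_-B,\qquad B'=\xi_+A-\xi_0B .
$$

Since $\overline{\xi_0}=-\xi_0$ and $\overline{\xi_+}=-\xi_-$, the derivative of $|A|^2-|B|^2$ vanishes. Hence $|A|^2-|B|^2=1$. It follows that $T_\omega=1/A(0)$ has modulus at most $1$, and that the reflection coefficient $r=B/A$ satisfies

$$
|r|\le1,\qquad r(Z)=0,\qquad r'=\xi_+-2\xi_0r+\xi_-r^2 .
\tag{5}
$$

Integrating $A'=(\xi_0-\xi_-r)A$ gives

$$
T_\omega=e^{i\omega v(Z)/2}e^{-D},\qquad D=\int_0^Z\xi_-r .
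$$

Since $|T_\omega|\le1$, we have $\operatorname{Re}D\ge0$. Therefore

$$
\big|T_\omega-e^{i\omega v(Z)/2}\big|=|e^{-D}-1|\le|D|.
\tag{6}
$$

### Step 2. Averaging over the frequency

In Steps 2–4, take $\omega$ to be uniformly distributed on $[-W,W]$ and independent of the medium. Expectations and seminorms now include this average. Put $L=WM$ and $\ell=\eta/W$. We claim that

$$
[\xi_0]_H\le L,\qquad[\xi_\pm]_H\le L,\qquad[\xi_\pm]_{1/2}\le L\,\ell^{H-1/2}.
\tag{7}
$$

The first bound follows directly from (H). For the others, fix $I$ and set

$$
I_x=I\cap[x,x+\ell],\qquad G(x)=\int_{I_x}\nu .
$$

Then $G=(\nu1_I)*1_{[-\ell,0]}$. The variable $\theta$ is uniform on $[-2/\ell,2/\ell]$. On that interval, the Fourier transform of $1_{[-\ell,0]}$ has modulus at least $\ell\sin1$. Plancherel's theorem therefore gives, for each realization of the medium,

$$
\frac\ell4\int_{-2/\ell}^{2/\ell}\Big|\int_Ie^{\pm i\theta z}\nu(z)\,dz\Big|^2d\theta
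\le\frac{\pi}{2\ell\sin^21}\int_{\mathbb R}G^2\le\frac4\ell\int_{\mathbb R}G^2 .
$$

Take expectations and use $|\omega|\le W$ and (H). Since $|I_x|\le\min(|I|,\ell)$ and $\int_{\mathbb R}|I_x|\,dx=\ell|I|$, we obtain

$$
\Big\|\int_I\xi_\pm\Big\|_2^2\le\frac{L^2}\ell\int_{\mathbb R}|I_x|^{2H}dx\le L^2\,|I|\,\min(|I|,\ell)^{2H-1}.
$$

This proves the remaining bounds in (7).

### Step 3. Regularity of the reflection coefficient

Assume for now that $\sup_z\|\nu(z)\|_2<\infty$. By (5), $|r'|\le2W|\nu|$, so $N=[r']_H$ is finite.

Fix $s<t$ and put $g_k=(r-r(t))\,r^k$ for $k=0,1,2$. By (5),

$$
\big(r(s)-r(t)\big)^2=-2\int_s^t(r-r(t))\,r'=-2\int_s^t\big(\xi_+g_0-2\xi_0g_1+\xi_-g_2\big).
$$

For $|c|\le1$, the polynomial $(w-c)w^k$ is $(2k+1)$-Lipschitz on the closed unit disc. Hence $[g_k']_H\le(2k+1)N$. Also $g_k(t)=0$. Lemma 2 and (7) now give

$$
\mathbb E|r(s)-r(t)|^2\le2\,(1+2\cdot3+5)\,\kappa_{2H}\,LN\,(t-s)^{2H}.
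$$

Divide by $(t-s)^{2H}$ and take the supremum over $s<t$. This gives $N^2\le24\kappa_{2H}LN$, and so

$$
[r']_H\le24\,\kappa_{2H}L .
\tag{8}
$$

### Step 4. Proof of (3)

Since $r(Z)=0$ and $H+\frac12>1$, Lemma 2 applies to $D$. With (7) and (8), it yields

$$
\mathbb E|D|\le\kappa_{H+1/2}\,[\xi_-]_{1/2}\,[r']_H\,Z^{H+1/2}
\le24\,\kappa_{2H}\kappa_{H+1/2}\,L^2\ell^{H-1/2}Z^{H+1/2}.
$$

By (6), this proves (3) with $C_H=24\kappa_{2H}\kappa_{H+1/2}$.

To remove the temporary assumption of Step 3, extend $\nu$ by zero and put $\nu_n(z)=n\int_z^{z+1/n}\nu$ on $[0,Z]$. By (H), $\|\nu_n(z)\|_2\le Mn^{1-H}$. As an average of translates of $\nu$, the process $\nu_n$ satisfies (H) with the same $M$. So (3) holds for $\nu_n$.

Almost surely, $\nu_n\to\nu$ in $L^1[0,Z]$. Hence $\int_0^Z\nu_n\to v(Z)$, and Gronwall's inequality shows that the transmission coefficients converge for each $\omega$. Fatou's lemma gives (3) for $\nu$.

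### Step 5. The pulse

Let $\omega$ be deterministic again, and put

$$
\Delta_\varepsilon(\omega)=\mathbb E\big|T_\omega^\varepsilon-e^{i\omega v^\varepsilon(Z)/2}\big|\le2 .
$$

By (2) and Fourier inversion, $2\pi$ times the expectation in (4) is at most

$$
\int_{\mathbb R}\Delta_\varepsilon|\hat f|\le W\int_{-W}^W\Delta_\varepsilon+2\int_{\{|\omega|>W\}\cup\{|\hat f|>W\}}|\hat f| .
$$

For fixed $W$, the first term tends to $0$ as $\varepsilon\to0$, by (3). The second does not depend on $\varepsilon$ and tends to $0$ as $W\to\infty$. This proves (4).

Finally, the map $y\mapsto f(\cdot-y/2)$ is continuous from $\mathbb R$ to $C_0(\mathbb R)$. The last assertion of the theorem follows from (4), the continuous mapping theorem and Slutsky's lemma. ∎

## 3. Proof of Theorem A

Use (A2) with $\delta=1$ and (A3) with $\rho=2z_1$. Since $R$ and $|x-y|$ are bounded, they give

$$
|c_\varepsilon(x,y)|\le C|x-y|^{-\gamma_*},\qquad\gamma_*=\max(\gamma_+,\gamma_\rho)<1,
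$$

for all $x\ne y$ and all $\varepsilon$. Hence

$$
\mathbb E\Big(\int_I\nu^\varepsilon\Big)^2\le C\iint_{I^2}|x-y|^{-\gamma_*}\,dx\,dy=C'|I|^{2-\gamma_*}.
$$

(To justify Fubini's theorem, first integrate over $\{z\in I:\|\nu^\varepsilon(z)\|_2\le n\}$, then apply Fatou's lemma.)

Thus (H) holds with $H=1-\gamma_*/2>\frac12$. By (A1), $v^\varepsilon(Z)\to V(Z)$ in law, and Theorem 1 applies. ∎

## 4. Non-Gaussian multifractional media

### The statement

Call a function $g$ *Hermitian* if $g(-x)=\overline{g(x)}$. Let $\hat B$ be the Fourier transform of real Gaussian white noise, normalized so that $\int g\,d\hat B$ has variance $\|g\|_{L^2}^2$ for Hermitian $g$.

Let $\psi$ be continuous and Hermitian, with $\psi(0)=1$ and $\psi(x)=O(|x|^{-1})$ at infinity. For $H\in(\frac12,1)$, define

$$
m(z,H)=\frac1{C(H)}\int_{\mathbb R}e^{-izx}\psi(x)|x|^{1/2-H}\,\hat B(dx).
$$

We take a jointly measurable version. The constant $C(H)>0$ makes the variance equal to $1$, and it is continuous in $H$.

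Let $P_k$ be the monic Hermite polynomials. Let $\Phi$ be a real function, square integrable for the standard Gaussian law, of Hermite index $K\ge1$:

$$
\Phi=\sum_{k\ge K}\frac{J(k)}{k!}P_k,\qquad J(K)\neq0,\qquad\sum_{k\ge K}\frac{J(k)^2}{k!}<\infty .
$$

For a measurable function $h:[0,Z]\to[h_-,h_+]\subset(\frac12,1)$, set

$$
\tilde h=1+\frac{h-1}K,\qquad
\nu^\varepsilon(u)=\varepsilon^{2h(u)-2}\,\Phi\big(m(u/\varepsilon^2,\tilde h(u))\big),
$$

and

$$
\phi_u(x)=\frac{-ix\,e^{-iux}}{C(\tilde h(u))\,|x|^{\tilde h(u)+1/2}} .
$$

Write $\mathcal I_k$ for the $k$-fold Wiener–Itô integral with respect to $\hat B$.

**Theorem B** ([12, Theorem 6.1]). *For this medium, $a^\varepsilon(Z,\cdot)$ converges in law in the uniform topology to $f(\cdot-S_h^K(Z)/2)$, where*

$$
S_h^K(Z)=\frac{J(K)}{K!}\,\mathcal I_K(F),\qquad F(x_1,\dots,x_K)=\int_0^Z\prod_{j=1}^K\phi_u(x_j)\,du .
$$

Like [12], we use the spectral rescaling method of Dobrushin and Major [2]. We need only these basic facts about multiple integrals [9]:

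- Integrals of different orders are orthogonal.
- $\mathbb E\,\mathcal I_k(g)^2=k!\,\|g\|_{L^2}^2$ for symmetric Hermitian $g\in L^2(\mathbb R^k)$.
- $P_k(\mathcal I_1(g))=\mathcal I_k(g^{\otimes k})$ for Hermitian $g\in L^2(\mathbb R)$ of norm $1$.

### Proof of Theorem B

By Theorem 1, it suffices to prove (H) and the convergence in law $v^\varepsilon(Z)\to S_h^K(Z)$. Both come from one estimate, (11) below.

**Expansion.** Put $\delta=\varepsilon^2$ and $d(u)=(1-h(u))/K$. The map

$$
g(x)\mapsto-i\operatorname{sgn}(x)\,\delta^{1/2}g(\delta x)
$$

is unitary and preserves Hermitian functions. Applying it to the kernels of $m$ therefore does not change the law of the field. So we may assume that

$$
m(u/\delta,\tilde h(u))=\mathcal I_1(\chi_u),\qquad\chi_u(x)=\delta^{d(u)}\psi(\delta x)\phi_u(x),\qquad\|\chi_u\|_{L^2}=1 .
$$

For fixed $\delta$, the Hermite expansion of $\nu^\varepsilon(u)$ converges in mean square, uniformly in $u$. Integrating it gives

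$$
\int_I\nu^\varepsilon=\sum_{k\ge K}\frac{J(k)}{k!}\mathcal I_k(F_k),\qquad F_k=\int_I\delta^{-Kd(u)}\chi_u^{\otimes k}\,du .
\tag{9}
$$

Write $b=b(u,w)=d(u)+d(w)$, which stays in a compact subset of $(0,1)$. The $k$th term of (9) has variance $J(k)^2Q_k/k!$, where

$$
Q_k=\|F_k\|_{L^2}^2=\iint_{I^2}\delta^{-Kb}\langle\chi_u,\chi_w\rangle^k\,du\,dw .
\tag{10}
$$

The inner products are real and lie in $[-1,1]$. Since $2K$ is even, $Q_k\le Q_{2K}$ for all $k\ge2K$. It remains to estimate $Q_k$ for $K\le k\le2K$.

**The estimate.** The factor $\prod_j\psi(\delta x_j)$ comes out of the integral defining $F_k$. Hence $Q_k$ can only increase if we replace $\psi(x)$ by a majorant $C(1+x^2)^{-1/2}$ of $|\psi(x)|$, keeping $\phi_u$ fixed. After this replacement, the inner product in (10) is a bounded multiple of

$$
\int_0^\infty\cos(tx)\,q(x)\,dx,\qquad q(x)=\frac{x^{b-1}}{1+x^2},\qquad t=\frac{|u-w|}\delta .
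$$

The modulus of this integral is at most $\int_0^\infty q\le1/b+1$. Since $q$ decreases to $0$, splitting at $1/t$ and integrating the tail by parts also bounds it by

$$
\int_0^{1/t}x^{b-1}dx+\frac{2q(1/t)}t\le\Big(\frac1b+2\Big)t^{-b}.
$$

So the inner product is $O(\min(1,1/t)^b)$. Since $Kb\le2-2h_-<1$, it follows that

$$
Q_k\le C\iint_{I^2}|u-w|^{2h_--2}\,\min\Big(1,\frac\delta{|u-w|}\Big)^{(k-K)b}du\,dw
\qquad(K\le k\le2K),
\tag{11}
$$

with $C$ independent of $I$ and $\delta$.

**Conclusion.** By (11), $\sup_{k\ge K}Q_k\le C|I|^{2h_-}$. Summing the variances in (9) proves (H) with $H=h_-$.

Now take $I=[0,Z]$. Dominated convergence in (11) gives $\sup_{k>K}Q_k\to0$ as $\delta\to0$. So the sum of the terms with $k>K$ in (9) tends to $0$ in mean square. The remaining kernel is

$$
F_K(x_1,\dots,x_K)=F(x_1,\dots,x_K)\prod_{j=1}^K\psi(\delta x_j).
$$

It converges pointwise to $F$. Since $Q_K$ is bounded, Fatou's lemma shows that $F\in L^2$. Since $\psi$ is bounded, dominated convergence then gives $F_K\to F$ in $L^2$. Hence $v^\varepsilon(Z)\to S_h^K(Z)$ in law. ∎

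## 5. Remarks

**A rate for the pulse.** Suppose $|\hat f(\omega)|\le C(1+|\omega|)^{-3}$. By (3), $\int_{-W}^W\Delta_\varepsilon\le CW^{7/2-H}\eta^{H-1/2}$. Since $7/2-H<3$, summing over dyadic frequency ranges shows that the expectation in (4) is $O(\varepsilon^{\tau(H-1/2)})$. We do not claim that this rate is optimal.

**Theorem 1 fails at $H=\frac12$.** Take $\tau=1$ and $\nu^\varepsilon(z)=\varepsilon^{-1}\nu(z/\varepsilon^2)$, where $\nu$ is a mixing medium as in [1] whose covariance has positive integral. Then (H) holds with $H=\frac12$, but the pulse spreads [1].

**Why Theorem B is derived from (H).** The stated assumptions on $\psi$ do not by themselves imply (A2). For example, take $\Phi(x)=x$ and $h\equiv H$, and define $\psi\ge0$ by

$$
\psi(x)^2|x|^{1-2H}=\frac{|x|^{1-2H}}{1+x^2}+\zeta(x)\sum_{n\ge1}\frac{1+\cos(2^nx)}{n^2}.
$$

Here $\zeta\ge0$ is a nonzero, even, smooth function with compact support away from $0$. The covariance of $m$ at lag $2^n$ is then of order $n^{-2}$, so it obeys no decaying power bound. Hypothesis (H) covers this case as well.
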